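\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathsf{CC}}
\newcommand{\neigh}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\children}{\mathit{children}}
\newcommand{\Visit}{\textsc{Visit}}

\title{Making Asynchronous Computations Robust to Noise\\ with One Token and One Tree Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel, Gelles and Haeupler proved that every asynchronous protocol on an $n$-node network of unknown topology can be made resilient to the adversarial corruption of a $\Theta(1/n)$ fraction of its messages, at the price of a factor $O(n\log^2 n)$ in communication. We give a short proof of this theorem that uses no earlier result as a black box. The proof also lowers the overhead to $O(n\log n)$.

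\smallskip

In our scheme a single token tours a spanning tree over and over. The root keeps a draft of the transcript and announces its edits through a tree code. The other nodes answer, without any encoding, what the next edit should be.
\end{abstract}

\section{Introduction}

A distributed algorithm written for reliable links may be derailed by a single altered message. An \emph{interactive coding scheme} is a general remedy: it compiles such an algorithm~$\pi$ into an algorithm~$\Pi$ that reproduces the transcript of~$\pi$ although some of the messages are altered on the way. One wants $\Pi$ to tolerate a large fraction of altered messages and to communicate little more than~$\pi$. With $n$ nodes, the best fraction to hope for is of order~$1/n$, since a budget of that order lets the adversary overwrite everything that the quietest node says~\cite{JKL15}.

Censor-Hillel, Gelles and Haeupler~\cite{CGH19} attained this fraction in asynchronous networks whose nodes know only their own neighbors, with a communication overhead of $O(n\log^2 n)$. The purpose of this paper is to give a simple proof of their theorem.

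\paragraph{The Challenge.}
Using all $m$ edges evenly would let the adversary take over a bridge with a $1/m$ fraction of the messages. The nodes therefore need a sparse subgraph, and they have to find it over noisy links. They must then agree on how far the simulation has advanced and on which parts of it have to be redone.

The proof in~\cite{CGH19} reduces the second task to the synchronous coding theorem of Hoza and Schulman~\cite{HS16}. It builds a BFS tree, turns asynchronous protocols into synchronous ones over that tree, applies~\cite{HS16}, and returns to the asynchronous model through a synchronizer. This gives overhead $O(n^2\log n)$. To reach $O(n\log^2 n)$, it uses this first scheme to run a distributed spanner construction~\cite{DMZ10}, routes $\pi$ over the spanner by flooding with priorities and retransmissions, applies~\cite{HS16} again, and balances the lengths of the two coded stages.

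\paragraph{Our Contribution.}
We show that the passage through the synchronous model can be skipped. With it go the synchronizer, the spanner, the flooding, the second stage and the appeal to~\cite{HS16}. We obtain Theorem~1.1 of~\cite{CGH19}, in the same model and with one logarithmic factor to spare.

\begin{theorem}\label{thm:main}
Every asynchronous protocol~$\pi$ for reliable links can be compiled deterministically, without knowledge of the topology, into an asynchronous protocol~$\Pi$ that simulates~$\pi$ under adversarial corruption of a $\Theta(1/n)$ fraction of the messages. The communication overhead is $O(n\log n)$.
\end{theorem}

Everything we use is proved below, including the existence of tree codes. As in~\cite{CGH19}, only communication is measured, and we make no claim about local running time.

\subsection{Techniques}

\paragraph{A Single Token.}
At any moment, $\Pi$ has just one message in transit, which we call the token. Its route does not depend on its content, so neither delays nor corruptions can divert it. The first lap of the token is a depth-first search that finds a spanning tree, and each later lap tours this tree with $2(n-1)$ messages. An adversary who corrupts an $\varepsilon/n$ fraction of the messages therefore touches only an $O(\varepsilon)$ fraction of the laps.

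\paragraph{A Single Transcript.}
We fix one noiseless execution of~$\pi$ and write it as a word, the \emph{log}. After each prefix of the log, exactly one node is responsible for the next symbol and is able to compute it. Hence, if all nodes are shown the same draft of the log, one clean lap finds the right edit. If some node sees a mistake anywhere in the draft, the last symbol is deleted. Otherwise the responsible node supplies the next symbol.

\paragraph{A Single Encoder.}
Only the root keeps a draft, so there are no competing drafts to reconcile. The root encodes its sequence of edits with a tree code and puts one code symbol on the token in each lap. In most laps every node decodes the entire sequence correctly \emph{and} no message is corrupted. For this reason the replies need no protection. Each such lap improves the draft by one step, and any other lap harms it by at most one step. At the end, every node takes a majority vote over the drafts it has decoded.

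\subsection{Related Work}

The closest work is~\cite{CGH19}, which contains the only earlier proof of the theorem that we know of. We keep two of its ideas: building a spanning tree while ignoring the content of messages, and recognizing a non-tree edge by the arrival of an unexpected message. We apply them to DFS instead of BFS. A content-oblivious DFS token, and the broadcasting of addressed messages along a closed walk, appear in the work of Censor-Hillel, Cohen, Gelles and Sela~\cite{CCGS23}. Their simulation tolerates unlimited corruption, but it needs a 2-edge-connected network and so does not imply Theorem~\ref{thm:main}.

Our coding tools are classical. Tree codes, their probabilistic construction, the potential-function analysis of rewinding, and the charging of decoding failures to intervals with many errors are due to Schulman~\cite{Sch96}; see~\cite{Pud16} for linear tree codes. Decoding by comparing all suffixes follows Franklin, Gelles, Ostrovsky and Schulman~\cite{FGOS15}. We claim no novelty for Lemmas~\ref{lem:code} and~\ref{lem:decode}. A single walk that backtracks after errors goes back at least to Feige, Raghavan, Peleg and Upfal~\cite{FRPU94}, and voting over the rounds of a simulation is used, for example, by Ghaffari, Haeupler and Sudan~\cite{GHS14}.

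Among multiparty schemes, those of Rajagopalan and Schulman~\cite{RS94} and of Hoza and Schulman~\cite{HS16} are synchronous and run a tree code on every link they use. Jain, Kalai and Lewko~\cite{JKL15} (see also~\cite{LV15}) introduced a coordinator that holds a global view, polls all parties periodically and orders rewinds. Our root plays this role. Their coordinator, however, is adjacent to all parties and runs a separate two-party coding scheme with each of them. The leader-based scheme of Efremenko, Kol and Saxena~\cite{EKS18}, for random noise on a broadcast channel, is also similar in spirit. What we add is the observation that one encoded stream and one unencoded reply, carried by a content-oblivious token, suffice on every graph.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model and proves the two facts we need about tree codes. Section~\ref{sec:dfs} describes the route of the token. Section~\ref{sec:coding} describes its content and proves Theorem~\ref{thm:main}.

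\section{Preliminaries}\label{sec:prelim}

We work in the model of~\cite{CGH19}. The network is a simple connected graph $G=(V,E)$ with $n\ge2$ nodes and $m$ edges. Nodes have distinct $O(\log n)$-bit identifiers, taken from a known set~$I$. A node~$v$ knows its identifier, its private input, the set~$\neigh_v$ of its neighbors, and~$n$. It knows nothing else about~$G$. We write $[s,t]=\{s,\dots,t\}$, and $x_{\le i}=x_1\cdots x_i$ for a word~$x$.

\paragraph{Communication Model.}
An execution begins with the activation of a single node~$r$, the \emph{root}. After that, a node is activated whenever a message reaches it. An activated node sends a possibly empty list of messages to neighbors. The protocol specifies this list as a function of the node's initial knowledge and of what it has received so far.\footnote{Private random bits, if the protocol uses any, can be regarded as part of the input.} Messages are nonempty bit strings of any length. Their delays are finite but arbitrary, and links need not be FIFO. We denote by $\CC(\pi)$ the largest total number of bits sent in an execution of~$\pi$. As in the final scheme of~\cite{CGH19}, the nodes are given $\CC(\pi)$, or an upper bound that then takes its place in the cost.

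\paragraph{Adversary.}
The adversary knows the graph, the protocol and all inputs. It chooses the delays, and it may \emph{corrupt} a message by replacing its content with any other string. It cannot create or destroy messages.

\paragraph{Simulation, Resilience, and Overhead.}
A run of~$\Pi$ \emph{simulates}~$\pi$ if all nodes output their local transcripts in one and the same complete noiseless execution of~$\pi$ on the given inputs. We call $\Pi$ \emph{resilient} to a $\mu$ fraction of corruptions if this happens in every run in which at most a $\mu$ fraction of all messages are corrupted. The \emph{overhead} of a coding scheme is the limit superior of the worst-case ratio $\CC(\Pi)/\CC(\pi)$ as $\CC(\pi)\to\infty$.

\paragraph{Tree Codes.}
A tree code encodes a stream $x_1,x_2,\dots$ online, emitting the symbol $\Enc(x_{\le i})$ at time~$i$.

\begin{lemma}[\cite{Sch96}]\label{lem:code}
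For every finite alphabet~$\Gamma$ and every $R\ge1$ there are an alphabet~$F$ of size $O(|\Gamma|^4)$ and a map $\Enc\colon\bigcup_{t=1}^{R}\Gamma^t\to F$ with the following property. If $t\le R$ and $x,x'\in\Gamma^t$ first differ at position~$s$, then $\Enc(x_{\le i})\ne\Enc(x'_{\le i})$ for more than half of the indices $i\in[s,t]$.
\end{lemma}

\begin{proof}
Let $q$ be the least power of two with $q\ge16|\Gamma|^4$, let $F$ be the field of size~$q$, and regard $\Gamma$ as a subset of~$F$. Choose $g_0,\dots,g_{R-1}\in F$ uniformly and independently, and put $\Enc(x_{\le i})=\sum_{j=1}^{i}g_{i-j}x_j$.

For $x,x'$ as in the statement, let $\ell=t-s+1$ and $d_k=x_{s+k}-x'_{s+k}$ for $0\le k<\ell$. The differences of the two encodings at times $s,\dots,t$ are
\[
d_0g_k+d_1g_{k-1}+\dots+d_kg_0\qquad(0\le k<\ell).
\]
They depend on $x,x',s,t$ only through the vector~$d$. Since $d_0\ne0$, they are the image of $(g_0,\dots,g_{\ell-1})$ under an invertible triangular map, so they are uniform and independent. The probability that at least half of them vanish is thus at most $2^\ell q^{-\ell/2}$. At most $|\Gamma|^{2\ell}$ vectors~$d$ of length~$\ell$ can arise. Hence the property fails with probability at most $\sum_{\ell=1}^{R}(2|\Gamma|^2/\sqrt q)^\ell\le\sum_{\ell=1}^{R}2^{-\ell}<1$.
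\end{proof}

All nodes use the lexicographically first $g$ that works, so no randomness is involved. In the next lemma, $D$ is the set of times at which a code symbol may be damaged. Note that $B$ depends on $D$ alone, so one set $B$ serves any number of receivers.

\begin{lemma}\label{lem:decode}
For the code of Lemma~\ref{lem:code} there is a map $\Dec$, taking $F^t$ to $\Gamma^t$ for each $t\le R$, with the following property. Every $D\subseteq[1,R]$ is contained in a set $B\subseteq[1,R]$ with $|B|\le4|D|$ such that, for all $x\in\Gamma^R$ and $y\in F^R$,
\[
y_i=\Enc(x_{\le i})\ \text{ for all } i\notin D
\quad\Longrightarrow\quad
\Dec(y_{\le t})=x_{\le t}\ \text{ for all } t\notin B.
\]
\end{lemma}

\begin{proof}
Say that $x'\in\Gamma^t$ \emph{fits} $y_{\le t}$ if, for every $s\le t$, we have $\Enc(x'_{\le i})\ne y_i$ for fewer than a quarter of the indices $i\in[s,t]$. By Lemma~\ref{lem:code} and the triangle inequality, at most one word fits. Let $\Dec(y_{\le t})$ be this word, or a fixed word of~$\Gamma^t$ if there is none.

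Call an interval in $[1,R]$ \emph{dense} if at least a quarter of its elements lie in~$D$, and let $B$ be the set of right endpoints of dense intervals. Then $D\subseteq B$, and for $t\notin B$ the word $x_{\le t}$ fits~$y_{\le t}$. To bound $|B|$, take a dense interval ending at the largest element of~$B$, and repeat with the elements of $B$ to the left of this interval. This covers $B$ by disjoint dense intervals, whose total length is at most~$4|D|$.
\end{proof}

\section{A Content-Oblivious DFS Traversal}\label{sec:dfs}

This section determines where the token goes. The routing rules use only the link on which the token arrives, and never its content.

\subsection{The Traversal: Description}

A node that gets the token from its parent performs a \Visit: it \emph{calls} its presumed children one at a time, by sending the token and waiting for it to come back, and then returns the token to its parent. At first, every neighbor other than the parent is a presumed child. A node that gets the token unexpectedly concludes that the sender is not its child, and \emph{bounces} the token back. The caller cannot tell a bounce from the answer of a child. This does no harm, because every non-tree edge is called from both of its ends.

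Algorithm~\ref{alg:dfs} gives the rules. A \emph{lap} lasts from the start to the end of one \Visit{} of the root, and laps are numbered from~$0$.

\begin{algorithm}[ht]
\caption{The route of the token}\label{alg:dfs}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:} The root has no parent. It sets $\children_r\gets\neigh_r$ and performs one \Visit{} after another.
\Statex
\Statex When node $v$ receives the token from $u$:
\If{$v\ne r$ and this is the first message that $v$ receives}
  \State $\parent_v\gets u$;\quad $\children_v\gets\neigh_v\setminus\{u\}$
\EndIf
\If{$u=\parent_v$}
  \State start a \Visit
\ElsIf{$v$ is waiting for $u$}
  \State resume the current \Visit
\Else
  \State remove $u$ from $\children_v$ and send the token back to $u$ \Comment{a bounce}
\EndIf
\Statex
\Procedure{Visit}{} (at node $v$)
  \State $S\gets\children_v$ \Comment{later removals do not affect $S$}
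  \ForAll{$u\in S$, in order of identifiers}
    \State send the token to $u$ and wait for $u$ \Comment{a call}
  \EndFor
  \State if $v\ne r$, send the token to $\parent_v$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{The Traversal: Analysis}

\begin{theorem}\label{thm:dfs}
Whatever the adversary does, every lap of Algorithm~\ref{alg:dfs} ends, and every node performs exactly one \Visit{} in it. Lap~$0$ uses fewer than $4m$ messages, and every later lap uses $2(n-1)$.
\end{theorem}

\begin{proof}
Only one message is ever in transit and its content is ignored, so the adversary has no influence on the route.

Consider lap~$0$, and call a node \emph{awake} if it is~$r$ or has received a message. We claim that the following holds whenever a node~$v$ starts or resumes a \Visit. Every awake node has started exactly one \Visit, and the unfinished ones belong to the nodes of a path $r=v_0,\dots,v_k=v$ in which each $v_i$ with $i<k$ is the parent of~$v_{i+1}$ and is waiting for it. This is true initially. Unless the lap ends, $v$ makes one of three moves, each of which preserves the claim.
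\begin{enumerate}
\item It calls a node~$u$ that is not awake. Then $u$ takes $v$ as its parent and starts a \Visit, which extends the path.
\item It calls an awake node~$u$. Then $v$ is not the parent of~$u$, since parents are set only in case~1 and $v$ calls $u$ only once. Also, $u$ is not waiting for~$v$, since only the parent of~$v$ is, and $v$ does not call its parent. So $u$ bounces the token, and $v$ resumes.
\item It finishes and sends the token to~$v_{k-1}$, which resumes. The path loses its last node.
\end{enumerate}
Thus every awake node calls each neighbor other than its parent exactly once, and each call is answered once. So the lap ends after fewer than $4m$ messages. Since $G$ is connected, all nodes are then awake, and the parent edges form a spanning tree~$\T$.

An edge of $\T$ is called only by the parent, in case~1, and causes no bounce. An edge outside $\T$ is called from both ends, both times in case~2, so each endpoint removes the other. Hence, after lap~$0$, the set $\children_v$ consists exactly of the children of $v$ in~$\T$. Every later lap is therefore the recursive traversal of~$\T$, which has one \Visit{} per node and crosses each of the $n-1$ tree edges twice.
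\end{proof}

In particular, a node that starts a \Visit{} knows the number of the current lap, by counting its earlier ones.

\section{A Token-Based Interactive Coding Scheme}\label{sec:coding}

We now prove the following quantitative form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:coding}
For every asynchronous protocol~$\pi$, Algorithm~\ref{alg:coding} defines a deterministic asynchronous protocol~$\Pi$ that simulates~$\pi$, is resilient to a $\frac1{200n}$ fraction of corruptions, and satisfies
\[
\CC(\Pi)=O(n^2\log n)+\CC(\pi)\cdot O(n\log n).
\]
\end{theorem}

\subsection{Writing an execution of $\pi$ as a single word}

Fix the graph and the inputs. We simulate the noiseless execution of~$\pi$ in which messages are delivered one at a time, in the order in which they were sent. Let $M\le\CC(\pi)$ be the number of its messages. Activation~$0$ is the initial activation of~$r$, and for $1\le j\le M$, activation~$j$ is the one caused by the $j$-th message.

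Let $\Sigma$ be the disjoint union of $I$ and $\{0,1,\#\}$. We describe activation~$j$ by a word over~$\Sigma$, called \emph{block}~$j$. For each message sent in this activation, in order, the block lists the sender, the receiver and the bits of the message. It then ends with~$\#$. The \emph{log}~$L$ is the infinite word consisting of blocks $0,\dots,M$ followed by $\#\#\#\cdots$. The blocks have total length at most $\CC(\pi)+2M+(M+1)$, which is at most
\[
K=4\,\CC(\pi)+1.
\]
So every node can read its local transcript from~$L_{\le K}$, and our goal is that all nodes learn this word.

\begin{lemma}\label{lem:log}
Each node~$v$ has a function $\nxt_v\colon\Sigma^*\to\Sigma\cup\{\bot\}$, determined by $\pi$ and the initial knowledge of~$v$, such that for every $i\ge0$ the value $\nxt_v(L_{\le i})$ is $L_{i+1}$ for one node~$v$ and $\bot$ for all others.
\end{lemma}

\begin{proof}
Let $w$ be a prefix of $L$ containing $j$ copies of~$\#$. The \emph{speaker} after~$w$ is the receiver of the $j$-th message if $1\le j\le M$, and is~$r$ otherwise. The $j$-th message, if it exists, is sent before activation~$j$. So for $j\ge1$, we have $j\le M$ exactly when $w$ lists at least $j$ messages before its last~$\#$. Every node can therefore tell from~$w$ whether $j\le M$, and whether it is the speaker.

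All nodes but the speaker return~$\bot$. If $j>M$, the speaker returns~$\#$. If $j\le M$, then $w$ consists of blocks $0,\dots,j-1$ and a proper prefix of block~$j$. The messages that the speaker has received up to activation~$j$ are those addressed to it among the first $j$ messages in~$w$. From them it computes block~$j$ according to~$\pi$, and it returns the first symbol of this block that is not yet in~$w$.

On an arbitrary word, a node follows the same procedure and returns $\bot$ if some step is undefined. We never use any property of the values on words that are not prefixes of~$L$.
\end{proof}

Say that $v$ \emph{objects} to a word $w\in\Sigma^*$ if $\nxt_v(w_{\le i})\notin\{\bot,w_{i+1}\}$ for some $0\le i<|w|$.

\begin{corollary}\label{cor:object}
A word $w$ is a prefix of~$L$ if and only if no node objects to it.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:log}, no node objects to a prefix of~$L$. If $w$ first differs from $L$ at position $i+1$, then the node~$v$ with $\nxt_v(L_{\le i})=L_{i+1}$ objects.
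\end{proof}

\subsection{The Coding Scheme}

An \emph{edit} is an element of $\Gamma=\Sigma\cup\{\del\}$. The edit $\sigma\in\Sigma$ appends $\sigma$ to a word, and $\del$ removes the last symbol of the word, if there is one. For $x\in\Gamma^*$, let $\word(x)$ be the result of applying the edits of~$x$, in order, to the empty word.

Put $R=4K+n$, and take $F$, $\Enc$ and $\Dec$ from Lemmas~\ref{lem:code} and~\ref{lem:decode} for these $\Gamma$ and~$R$. The content of the token is a pair $(c,z)\in F\times\Gamma$, where $c$ is a code symbol from the root and $z$ is the reply. A received string that does not represent such a pair is read as a fixed default pair. Algorithm~\ref{alg:coding} is the entire scheme.

\begin{algorithm}[ht]
\caption{The resilient simulation $\Pi$ of an asynchronous protocol $\pi$}\label{alg:coding}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:} The token follows Algorithm~\ref{alg:dfs} for laps $0,1,\dots,R$, starting with the default pair. Nodes pass on the pair they receive, except as stated below. The root sets $x_1\gets\del$.
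\Statex
\Statex The root, in lap $t\in[1,R]$:
\State before its \Visit, set $(c,z)\gets(\Enc(x_{\le t}),\#)$
\State after its \Visit, set $x_{t+1}\gets z$
\Statex
\Statex Every node $v$, including the root, at the start of its \Visit{} in lap $t\in[1,R]$:
\State $y^v_t\gets c$
\State $w^v_t\gets\word(\Dec(y^v_{\le t}))$ \Comment{$v$'s guess of the root's draft}
\If{$v$ objects to $w^v_t$}
  \State $z\gets\del$
\ElsIf{$z\ne\del$ and $\nxt_v(w^v_t)\ne\bot$}
  \State $z\gets\nxt_v(w^v_t)$
\EndIf
\Statex
\Statex Every node $v$, after its \Visit{} in lap $R$:
\State find the word of length $K$, if any, that is a prefix of more than half of $w^v_1,\dots,w^v_R$
\State output the local transcript of $v$ recorded in this word, and halt
\end{algorithmic}
\end{algorithm}

We first count the communication and then prove resilience.

\begin{lemma}\label{lem:communication}
Every run of $\Pi$ terminates after fewer than $4nR$ messages, each of $O(\log n)$ bits.
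\end{lemma}

\begin{proof}
By Theorem~\ref{thm:dfs}, there are fewer than $4m+2(n-1)R$ messages, and $4m<2n^2\le2nR$. Both $|\Gamma|=|I|+4$ and $|F|=O(|\Gamma|^4)$ are polynomial in~$n$, so a pair $(c,z)$ takes $O(\log n)$ bits.
\end{proof}

\begin{lemma}\label{lem:correct}
If at most a $\frac1{200n}$ fraction of the messages in a run of~$\Pi$ are corrupted, then the majority word of every node is~$L_{\le K}$.
\end{lemma}

\begin{proof}
Fix such a run. Let $D\subseteq[1,R]$ be the set of laps, other than lap~$0$, that contain a corrupted message, and let $B\supseteq D$ be the set given by Lemma~\ref{lem:decode}. By Lemma~\ref{lem:communication},
\[
|B|\le4|D|<4\cdot\frac{4nR}{200n}=0.08R.
\]
Call the laps in $[1,R]\setminus B$ \emph{good}, and call $W_t=\word(x_{\le t})$ the \emph{draft} of lap~$t$. No node changes $c$ during a lap, so $y^v_i=\Enc(x_{\le i})$ for every node~$v$ and every $i\in[1,R]\setminus D$. Lemma~\ref{lem:decode} now gives
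\begin{equation}\label{eq:agree}
w^v_t=W_t\qquad\text{for every node $v$ and every good lap $t$.}
\end{equation}

For a word $w$, let $p(w)$ be the length of its longest common prefix with~$L$, and put
\[
\Phi(w)=p(w)-\bigl(|w|-p(w)\bigr).
\]
Appending a symbol raises exactly one of $p(w)$ and $|w|-p(w)$ by one, and deleting a symbol undoes this. So any edit changes $\Phi$ by at most one.

We claim that $\Phi(W_{t+1})=\Phi(W_t)+1$ if lap~$t$ is good. In such a lap no message is corrupted, and by~\eqref{eq:agree} every node examines the true draft~$W_t$. There are two cases.
\begin{enumerate}
\item $W_t$ is not a prefix of~$L$. By Corollary~\ref{cor:object}, some node sets $z=\del$, and no later node changes this value. So $x_{t+1}=\del$, which lowers $|w|-p(w)$ by one and leaves $p(w)$ unchanged.
\item $W_t$ is a prefix of~$L$. Then no node objects, and by Lemma~\ref{lem:log} exactly one node overwrites~$z$, with the next symbol of~$L$. So $W_{t+1}$ is a prefix of $L$ that is longer by one.
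\end{enumerate}
This proves the claim. As $W_1$ is empty, it follows that
\[
p(W_t)\ge\Phi(W_t)\ge t-1-2|B|\qquad\text{for all } t\in[1,R].
\]
Hence $W_t$ begins with $L_{\le K}$ whenever $t>K+2|B|$. By~\eqref{eq:agree}, the same is true of every guess~$w^v_t$ if, in addition, $t\notin B$. So for each node, the number of guesses that do not begin with~$L_{\le K}$ is at most
\[
K+3|B|<0.25R+0.24R<R/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:coding} and~\ref{thm:main}]
The protocol $\Pi$ is deterministic, and each node uses only its initial knowledge and the messages it receives. By Lemma~\ref{lem:correct}, under a $\frac1{200n}$ fraction of corruptions all nodes output their local transcripts in the execution recorded by~$L$. By Lemma~\ref{lem:communication}, $\CC(\Pi)=O(nR\log n)$, where $R=16\,\CC(\pi)+n+4$. This is the bound of Theorem~\ref{thm:coding}. It gives $\CC(\Pi)/\CC(\pi)=O(n\log n)$ as soon as $\CC(\pi)\ge n$, which proves Theorem~\ref{thm:main}.
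\end{proof}

\end{document}
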